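\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathscr H}
\newcommand{\qf}{\mathfrak d}
\newcommand{\wt}{\widetilde}
\newcommand{\Sob}{\mathsf H}
\newcommand{\Sobn}{\mathring{\mathsf H}^1}
\newcommand{\Lsqr}{\mathsf L_2}
\newcommand{\Cci}{\mathsf C^\infty_{\mathrm c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
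\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Manifolds with many small holes]{Manifolds with many small holes:
a short proof of norm resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ann\'e and Post proved norm resolvent convergence, with rates, for the
Laplacian on a manifold of bounded geometry from which many small balls
are removed. Neumann balls and sparse Dirichlet balls fade, while dense
Dirichlet balls become solid. We give a short proof of all three
statements. The operators identifying the form domains are not
constructed by hand: one is a restriction or an inclusion, and the other
is its adjoint in the energy norm. What remains is essentially
integration along geodesics. The argument also improves the order of the
quasi-unitary equivalence from two to one, and it reaches the critical
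capacity scale from both sides.
\end{abstract}

\maketitle

\section{Introduction}

Rauch and Taylor~\cite{RT} showed that a cloud of small obstacles may
become invisible to the Laplacian, or may act as a solid body. Ann\'e and
Post~\cite{AP} turned these alternatives into operator norm estimates on
possibly non-compact manifolds. The purpose of this article is to simplify
the proof of their result. Statement numbers and rates quoted
from~\cite{AP} refer to the arXiv version of February 2018.

\subsection{Main results}

Let $(X,g)$ be a complete Riemannian manifold of dimension $m\ge2$. As
in~\cite{AP}, we assume \emph{bounded geometry}: $\Ric\ge-\kappa g$ for
some $\kappa\ge0$, and the injectivity radius is at least $\iota>0$. Let
\[
  0<\eps<\eta\le r_1:=\min\{\iota/6,(1+\kappa)^{-1/2}\}\le 1.
\]
A set $I\subset X$, finite or not, is \emph{$r$-separated} if its points
have mutual distance at least $2r$. We write $B_r(p)$ for the open
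geodesic ball and put $B_r:=\bigcup_{p\in I}B_r(p)$ and
$X_\eps:=X\setminus\overline{B_\eps}$. For a closed set $S$ let
$A_s:=\{x\mid 0<d(x,S)<s\}$. All three regimes are described by one length
$\ell$, given by
\begin{equation}\label{eq:ell}
  \ell^2:=\eta^mG(\eps),\qquad\text{where}\quad
  G(r):=\int_r^\eta t^{1-m}\dd t .
\end{equation}
Thus $\ell^2=\eta^2\log(\eta/\eps)$ if $m=2$, and $\ell^2$ is comparable
to $\eta^m/\eps^{m-2}$ if $m\ge3$ and $2\eps\le\eta$.

The distance between two energy forms is measured by
$\delta$-quasi-unitary equivalence, recalled in
Definition~\ref{def:que}.

\begin{theorem}\label{thm:main}
In each of the following cases, the two forms named are
$\delta$-quasi-unitarily equivalent of order $1$, and hence of order $2$.
\begin{enumerate}
\item[(N)] Let $I$ be $\eta$-separated and $2\eps\le\eta$. For the energy
form of $X$ and the Neumann form of $X_\eps$ one can take
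\[
  \delta^2=C(\eps/\eta)^m(1+\ell^2).
\]
\item[(D)] Let $I$ be $\eta$-separated and $2\eps\le\eta$. For the energy
form of $X$ and the Dirichlet form of $X_\eps$ one can take
\[
  \delta^2=C(\ell^{-2}+\eps).
\]
\item[(S)] Let $I$ be $\eps$-separated, with no point of $X$ in more than
$N$ of the balls $B_\eta(p)$, $p\in I$. Let $S$ be a closed set whose
boundary has a uniform tubular neighbourhood (Assumption~\ref{ass:tube}).
Suppose that $B_\eps\subset S\subset\overline{B_\eta}$ and that
$A_s\subset\overline{B_\eta}$ for some $s\in(0,1]$. For the Dirichlet
forms of $X_0:=X\setminus S$ and of $X_\eps$ one can take
\[
  \delta^2=C(\ell+\ell^2/s).
\]
If the tubular neighbourhood is two-sided, the condition on $A_s$ can be
dropped and $\delta^2=C\ell$.
\end{enumerate}
The constant $C$ depends only on $m$ and $\kappa$, and in \textup{(S)}
also on $N$ and the constants of Assumption~\ref{ass:tube}.
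\end{theorem}

The three parts contain Theorems~4.5, 5.5 and~6.14 of~\cite{AP}, rates
included; see Remarks~\ref{rem:N}, \ref{rem:D} and~\ref{rem:S}.
(In~\cite{AP}, $\eta$ is bounded by a harmonic radius $\le1$ instead of
$r_1$. In (N) and (D) one may replace $\eta$ by $\min\{\eta,r_1\}$, which
changes it by a bounded factor, and in (S) their hypotheses force
$\eta\to0$.) Whenever $\delta\to0$, the Laplacians converge in the
generalised norm resolvent sense, see~\eqref{eq:res}. Convergence of
spectra and eigenfunctions then follows from the general theory
in~\cite[Ch.~4]{P}, exactly as in~\cite{AP}.

For example, let $m\ge3$ and $\eta=\eps^\alpha$ with $0<\alpha<1$. Then
Dirichlet balls fade for all $\alpha<(m-2)/m$, and in the two-sided case
they solidify for all $\alpha>(m-2)/m$. In~\cite{AP}, fading requires
$\alpha<1/3$, $1/5$, $1/2$ for $m=3$, $m=4$, $m\ge5$, and solidifying
requires $\alpha>(m-2)/(m-1)$.

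The proof is shorter for three reasons.
\begin{itemize}
\item One choice of identification operator, the energy adjoint, serves in
all cases. With it the comparison of the forms is an identity, and no
extension operator is needed.
\item One inequality for spherical means gives the estimates on balls in
all dimensions. It replaces the $\mathsf L_p$ Sobolev embeddings, the
intermediate radius, and the estimates that \cite{AP} imports
from~\cite{P,RT}. We work in normal coordinates, so the harmonic radius
theorem is not needed either.
\item One integration by parts at $\partial S$ replaces the boundary layer
cut-off and the elliptic regularity up to $\partial S$.
\end{itemize}

\subsection{Previous works}

Quasi-unitary equivalence is due to Post~\cite{P}; see~\cite{PZ} for its
relation to other notions of convergence. The capacity threshold and the
Poincar\'e inequality~\eqref{eq:RT} go back to~\cite{RT}. For the critical
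regime, which is treated neither here nor in~\cite{AP}, see~\cite{KP}.
From~\cite{AP} we keep the harmonic cut-off profile and the use of
Bochner's formula together with Kato's inequality.

The closest later work concerns Euclidean domains. Borisov~\cite{Bo}
proved resolvent estimates with the rate in~(N) for cavities of general
shape. The splitting of the boundary flux in~\eqref{eq:split} is the one
he uses. Our addition in this case is that the flux estimate already gives
the equivalence of the forms, and that it holds for geodesic balls.
Borisov and K\v r\'\i\v z~\cite{BK} treat the case where the whole domain
solidifies. Trace inequalities like~\eqref{eq:trace} are well known; see
\cite[Lem.~3.1]{Bo}, and~\cite{AP25} for optimal constants.

Several of our tools are classical. Dirichlet problems on different
domains are often compared by orthogonal projection, see e.g.~\cite{SS}.
Proposition~\ref{prp:D} is the Aubin--Nitsche duality argument.
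Lemma~\ref{lem:harm} is in the spirit of the bounds of Fichera and Payne
for harmonic functions, see~\cite{Pa}. Control of Jacobi fields under our
geometric hypotheses is due to Brocks~\cite{Br} and Dai and
Wei~\cite{DW}; we include a proof of what we use.

\subsection{Structure of the article}

Section~\ref{sec:tool} introduces the energy adjoint and
Section~\ref{sec:mfd} the spherical means. Sections~\ref{sec:N},
\ref{sec:D} and~\ref{sec:S} each give a criterion for general obstacles
and then prove one part of Theorem~\ref{thm:main}.
Appendix~\ref{app:exp} contains the estimate on normal coordinates.
Appendix~\ref{app:abstract}, which is not needed for
Theorem~\ref{thm:main}, recovers the abstract criteria of~\cite{AP}.

\section{Main tool: the adjoint in the energy norm}\label{sec:tool}

An \emph{energy form} is a closed, densely defined, non-negative form
$\qf$ in a Hilbert space $\HS$. Its domain $\HS^1$ carries the inner
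product $\ip\cdot\cdot_1:=\ip\cdot\cdot+\qf(\cdot,\cdot)$. Let $\Delta$ be
the associated operator, $R:=(\Delta+1)^{-1}$ and
$\norm f_k:=\norm{(\Delta+1)^{k/2}f}$. A tilde marks the same objects for
a second form.

\begin{definition}[{\cite[Def.~2.1]{AP}}]\label{def:que}
The forms $\qf$ and $\wt\qf$ are \emph{$\delta$-quasi-unitarily equivalent
of order $k\ge1$} if there are bounded operators $J\colon\HS\to\wt\HS$,
$J'\colon\wt\HS\to\HS$, $J^1\colon\HS^1\to\wt\HS^1$ and
$J^{\prime1}\colon\wt\HS^1\to\HS^1$ with
\begin{subequations}
\begin{gather}
  \norm J\le1+\delta,\qquad \norm{J^*-J'}\le\delta,\label{eq:a}\\
  \norm{f-J'Jf}\le\delta\norm f_1,\qquad
  \norm{u-JJ'u}\le\delta\norm u_1,\label{eq:b}\\
  \norm{J^1f-Jf}\le\delta\norm f_1,\qquad
  \norm{J^{\prime1}u-J'u}\le\delta\norm u_1,\label{eq:c}\\
  \bigl|\wt\qf(J^1f,u)-\qf(f,J^{\prime1}u)\bigr|
  \le\delta\norm f_k\norm u_1\label{eq:d}
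\end{gather}
\end{subequations}
whenever the right hand sides are finite.
\end{definition}

Order $1$ implies every higher order. For $k=1$ and $J'=J^*$ the
definition is symmetric in the two forms.

Let $J\colon\HS\to\wt\HS$ be a contraction which restricts to a bounded
map $\HS^1\to\wt\HS^1$. Its \emph{energy adjoint}
$T\colon\wt\HS^1\to\HS^1$ is defined by
\begin{equation}\label{eq:T}
  \ip f{Tu}_1=\ip{Jf}u_1\qquad(f\in\HS^1,\ u\in\wt\HS^1).
\end{equation}

\begin{proposition}\label{prp:tool}
Suppose that~\eqref{eq:b} holds with $J'=J^*$ and that
\begin{equation}\label{eq:hyp}
  \norm{Tu-J^*u}\le\delta\norm u_1\qquad(u\in\wt\HS^1).
\end{equation}
Then $\qf$ and $\wt\qf$ are $\delta$-quasi-unitarily equivalent of order
$1$, and
\begin{equation}\label{eq:res}
  \norm{JR-\wt RJ}\le\delta .
\end{equation}
Moreover, \eqref{eq:hyp} holds as soon as
$\Gamma(f,u):=\wt\qf(Jf,u)-\ip{J\Delta f}u$ satisfies
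\begin{equation}\label{eq:green}
  |\Gamma(f,u)|\le\delta\norm f_2\norm u_1
  \qquad(f\in\dom\Delta,\ u\in\wt\HS^1).
\end{equation}
\end{proposition}

\begin{proof}
Take $J'=J^*$, $J^1=J$ and $J^{\prime1}=T$. Only~\eqref{eq:d} has to be
checked, and by~\eqref{eq:T}
\[
  \wt\qf(Jf,u)-\qf(f,Tu)=\ip f{Tu-J^*u}.
\]
Next, \eqref{eq:T} gives $T\wt R=RJ^*$. Hence
$(JR-\wt RJ)^*=(T-J^*)\wt R$, which proves~\eqref{eq:res}. Finally,
$\Gamma(f,u)=\ip{(\Delta+1)f}{Tu-J^*u}$, and $\Delta+1$ is onto.
\end{proof}

For Dirichlet conditions the hypotheses reduce to one inequality. For open
$\Omega\subset X$, let $\Sobn(\Omega)$ be the closure of $\Cci(\Omega)$ in
the Sobolev space $\Sob^1(X)=\Sobn(X)$. The \emph{Dirichlet form} of
$\Omega$ is $\int|du|^2$ on this domain. We call $h\in\Sob^1(X)$
\emph{$1$-harmonic in $\Omega$} if $\ip hu_1=0$ for all
$u\in\Sobn(\Omega)$.

\begin{corollary}\label{cor:tool}
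Let $\Omega\subset\wt\Omega\subset X$ be open. Suppose that
$\norm h\le\delta\norm h_1$ for every $h\in\Sobn(\wt\Omega)$ which is
$1$-harmonic in $\Omega$. Then the Dirichlet forms of $\Omega$ and
$\wt\Omega$ are $\delta$-quasi-unitarily equivalent of order $1$, and
\eqref{eq:res} holds with $J$ the extension by zero.
\end{corollary}

\begin{proof}
Here $J^*J$ is the identity and $T$ is the orthogonal projection onto
$\Sobn(\Omega)$. So $h:=u-Tu$ is $1$-harmonic in $\Omega$, and
$\norm h\le\delta\norm h_1\le\delta\norm u_1$. The part of $h$ outside
$\Omega$ is $u-JJ^*u$, and the part inside $\Omega$ is $J^*u-Tu$. This
gives~\eqref{eq:b} and~\eqref{eq:hyp}.
\end{proof}

\section{Laplacians and spherical means on manifolds}\label{sec:mfd}

We write $\norm\cdot_U$ for the norm of $\Lsqr(U)$. The letter $C$ denotes
constants as in Theorem~\ref{thm:main}, and $\asymp$ means comparable up
to such constants.

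\subsection{Bounded geometry}

Let $\Delta=d^*d\ge0$ be the Laplacian of $X$. Since $X$ is complete,
$\Cci(X)$ is dense in $\dom\Delta$ for the norm $\norm\cdot_2$,
see~\cite{St}. For $f\in\Cci(X)$, Bochner's formula gives
$\norm{\nabla^2f}^2\le\norm{\Delta f}^2+\kappa\norm{df}^2$, and so
\begin{equation}\label{eq:bochner}
  \norm f_{\Sob^2(X)}^2:=\norm f^2+\norm{df}^2+\norm{\nabla^2f}^2
  \le C\norm f_2^2 .
\end{equation}
The next fact is proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:exp}
There is $K=K(m)$ such that $K^{-1}g_p\le\exp_p^*g\le Kg_p$ on the ball of
radius $r_1$ in $T_pX$, for every $p\in X$.
\end{lemma}

\subsection{Spherical means}

Fix $p\in X$ and let $D(r,r')$ be the annulus $\{r<d(\cdot,p)<r'\}$. With
the normalised measure on the unit sphere of $T_pX$, put
\[
  M_w(r):=\Bigl(\int_{|\xi|=1}|w(\exp_pr\xi)|^2\dd\xi\Bigr)^{1/2}.
\]
By Lemma~\ref{lem:exp}, for radii up to $r_1$ we have
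\[
  \norm w_{\partial B_r(p)}^2\asymp r^{m-1}M_w(r)^2
  \qquad\text{and}\qquad
  \norm w_{D(r,r')}^2\asymp\int_r^{r'}M_w(t)^2\,t^{m-1}\dd t .
\]

\begin{lemma}\label{lem:radial}
Let $0<r\le r'\le\eta$. For Lipschitz functions $w$,
\begin{gather}
  |M_w(r)-M_w(r')|\le\int_r^{r'}M_{|dw|}(t)\dd t
  \le C\,G(r)^{1/2}\norm{dw}_{D(r,\eta)},\label{eq:radial}\\
  M_w(r)^2\le C\bigl(\eta^{-m}+G(r)\bigr)
  \norm w^2_{\Sob^1(D(\min\{r,\eta/2\},\eta))}.\label{eq:trace}
\end{gather}
For $f\in\Cci(X)$ and $v:=(|f|^2+|df|^2)^{1/2}$,
\begin{equation}\label{eq:trace2}
  M_v(r)^2\le C\bigl(\eta^{-m}+G(r)\bigr)\norm f^2_{\Sob^2(B_\eta(p))}.
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:radial}, integrate $\partial_rw$ along rays and use the
inequalities of Minkowski and Cauchy--Schwarz. For~\eqref{eq:trace},
choose $\rho\in[\eta/2,\eta]$ where $M_w$ is smallest, so that
$M_w(\rho)^2\le C\eta^{-m}\norm w^2_{D(\eta/2,\eta)}$. Then
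apply~\eqref{eq:radial} between $r$ and $\rho$, noting that
$G(\rho)\le C\eta^{-m}$. Finally, \eqref{eq:trace2} is~\eqref{eq:trace}
for $w=v$, since $|dv|^2\le|df|^2+|\nabla^2f|^2$ almost everywhere (Kato's
inequality).
\end{proof}

\section{Fading Neumann obstacles}\label{sec:N}

\subsection{A criterion for general obstacles}

Let $B\subset X$ be a closed domain with smooth boundary and outer unit
normal $\nu$. The \emph{Neumann form} of $X\setminus B$ is the closure of
$\int_{X\setminus B}|du|^2$ on the restrictions of functions in $\Cci(X)$.

\begin{proposition}\label{prp:N}
Suppose that for all $f,u\in\Cci(X)$,
\[
  \norm f_B\le\delta\norm f_1\qquad\text{and}\qquad
  \Bigl|\int_{\partial B}\partial_\nu f\;\bar u\Bigr|
  \le\delta\norm f_2\norm u_{\Sob^1(X\setminus B)} .
\]
Then the energy form of $X$ and the Neumann form of $X\setminus B$ are
$\delta$-quasi-unitarily equivalent of order $1$.
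\end{proposition}

\begin{proof}
Let $J$ be the restriction to $X\setminus B$. Then $JJ^*$ is the identity
and $\norm{f-J^*Jf}=\norm f_B$. Green's formula gives
$\Gamma(f,u)=-\int_{\partial B}\partial_\nu f\,\bar u$. So~\eqref{eq:b}
and~\eqref{eq:green} hold by density.
\end{proof}

\subsection{Application: separated Neumann balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(N)}]
Put $\tau^2:=\eps^m(\eta^{-m}+G(\eps))=(\eps/\eta)^m(1+\ell^2)$. As
$2\eps\le\eta$, we have $\eps^2\le C\eps^mG(\eps)\le C\tau^2$. Fix
$p\in I$. Since
\[
  \int_0^\eps\bigl(\eta^{-m}+G(r)\bigr)r^{m-1}\dd r
  =\frac{\tau^2}m+\frac{\eps^2}{2m},
\]
\eqref{eq:trace} gives
$\norm f_{B_\eps(p)}\le C\tau\norm f_{\Sob^1(B_\eta(p))}$.

Let $c$ be the mean of $\xi\mapsto u(\exp_p\eps\xi)$. Then
$|c|\le M_u(\eps)$, and $c$ minimises $M_{u-c}(\eps)$ among all constants.
The trace and Poincar\'e inequalities on the Euclidean annulus
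$\{1<|x|<2\}$, scaled by $\eps$, therefore give
$M_{u-c}(\eps)\le C\eps^{1-m/2}\norm{du}_{D(\eps,2\eps)}$. By the
divergence theorem,
\begin{equation}\label{eq:split}
  \int_{\partial B_\eps(p)}\partial_\nu f\;\bar u
  =\int_{\partial B_\eps(p)}\partial_\nu f\;\overline{(u-c)}
   -\bar c\int_{B_\eps(p)}\Delta f .
\end{equation}
By~\eqref{eq:trace} and~\eqref{eq:trace2}, its modulus is at most
\[
  C\eps^{m/2}\bigl(M_{|df|}(\eps)\norm{du}_{D(\eps,2\eps)}
   +M_u(\eps)\norm{\Delta f}_{B_\eps(p)}\bigr)
  \le C\tau\norm f_{\Sob^2(B_\eta(p))}\norm u_{\Sob^1(D(\eps,\eta))}.
\]
Sum over the disjoint balls $B_\eta(p)$, using the Cauchy--Schwarz
inequality and~\eqref{eq:bochner}. Proposition~\ref{prp:N} then applies
with $\delta=C\tau$.
\end{proof}

\begin{remark}\label{rem:N}
Let $\omega:=\eps/\eta\ge\eps$. Then $\tau^2\le\omega^m+\eps^2$ if
$m\ge3$, and $\tau^2=\omega^2+\eps^2|\log\omega|$ if $m=2$. Hence
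$\delta=\mathrm O(\omega)$ and
$\delta=\mathrm O(\omega|\log\omega|^{1/2})$, respectively. This is
\cite[Thm.~4.5]{AP}.
\end{remark}

\section{Fading Dirichlet obstacles}\label{sec:D}

\subsection{A criterion for general obstacles}

If $\psi\ge0$ is bounded and Lipschitz and vanishes outside an open set
$\Omega$, then
\begin{equation}\label{eq:mult}
  \psi f\in\Sobn(\Omega)\qquad\text{for all }f\in\Sob^1(X).
\end{equation}
Indeed, it suffices to take $f\in\Cci(X)$. Then $(\psi-1/n)_+f$ has
compact support in $\Omega$ and tends to $\psi f$ in $\Sob^1(X)$.

\begin{proposition}\label{prp:D}
Let $B\subset X$ be closed, and let $\chi\colon X\to[0,1]$ be Lipschitz
with $\chi=1$ on $B$. If $\norm{\chi f}_1\le\delta\norm f_2$ for all
$f\in\Cci(X)$, then the energy form of $X$ and the Dirichlet form of
$X\setminus B$ are $\delta$-quasi-unitarily equivalent of order $1$.
\end{proposition}

\begin{proof}
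The hypothesis extends to $f\in\dom\Delta$ by density. Let $h$ be
$1$-harmonic in $X\setminus B$ and put $f:=Rh$. By~\eqref{eq:mult} we have
$\ip{(1-\chi)f}h_1=0$, so
\[
  \norm h^2=\ip fh_1=\ip{\chi f}h_1\le\delta\norm h\,\norm h_1 .
\]
Now apply Corollary~\ref{cor:tool} with $\Omega=X\setminus B$ and
$\wt\Omega=X$.
\end{proof}

\subsection{Application: sparse Dirichlet balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(D)}]
On each $B_\eta(p)$ take the radial function
$\chi(r):=\min\{1,G(r)/G(\eps)\}$, and let $\chi:=0$ elsewhere. With
$\sigma:=\ell^{-2}+\eps$ we have
\begin{equation}\label{eq:chi}
  r^{m-1}G(r)\le1,\qquad \chi(r)\le\frac\sigma r,\qquad
  \int_\eps^\eta\chi'(r)^2r^{m-1}\dd r=\frac1{G(\eps)} .
\end{equation}
The first and third relations are immediate from~\eqref{eq:ell}. If $m=2$,
the second follows from the first, as $1/G(\eps)\le\ell^{-2}$. If $m\ge3$,
then $rG(r)=r^{3-m}\int_1^{\eta/r}t^{1-m}\dd t$ is decreasing, so
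$\chi(r)\le\eps/r$.

Let $f\in\Cci(X)$ and $v=(|f|^2+|df|^2)^{1/2}$, so that
$\norm{\chi f}_1\le\norm{\chi v}+\norm{f\,d\chi}$. Fix $p\in I$ and put
$F:=\norm f_{\Sob^2(B_\eta(p))}$. By~\eqref{eq:trace2}, \eqref{eq:chi} and
$\chi^2\le G/G(\eps)$,
\[
  \norm{\chi v}^2_{B_\eta(p)}
  \le CF^2\int_0^\eta\chi^2(\eta^{-m}+G)\,r^{m-1}\dd r
  \le CF^2\Bigl(\ell^{-2}+\int_0^1\min\{1,\sigma/r\}^2\dd r\Bigr)
  \le C\sigma F^2 .
\]
On $[\eps,\eta]$ we have $M_f\le M_v(\eta)+\int_\eps^\eta M_v$
by~\eqref{eq:radial}. So, again by~\eqref{eq:trace2} and~\eqref{eq:chi},
\[
  \norm{f\,d\chi}_{B_\eta(p)}
  \le\frac{CF}{G(\eps)^{1/2}}
     \Bigl(\eta^{-m/2}+\int_\eps^\eta G^{1/2}\dd r\Bigr)
  =CF\Bigl(\ell^{-1}+\int_\eps^\eta\chi^{1/2}\dd r\Bigr)
  \le C\sigma^{1/2}F .
\]
Summing the squares over $p$ and using~\eqref{eq:bochner}, we obtain
$\norm{\chi f}_1^2\le C\sigma\norm f_2^2$. Proposition~\ref{prp:D}
completes the proof.
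\end{proof}

\begin{remark}\label{rem:D}
Let $\omega=\eps/\eta\ge\eps$ and $\gamma\in(0,1)$. For $m\ge3$, the rate
in \cite[Thm.~5.5]{AP} is
$\max\{\omega^{1-\gamma},\omega^{b\gamma}/\eps\}$, where $b=3/2$, $5/4$,
$2$ for $m=3$, $m=4$, $m\ge5$. Since $b\le m/2$, we have
$\ell^{-1}\le C\omega^{m/2}/\eps\le C\omega^{b\gamma}/\eps$. Moreover
$\eps^{1/2}\le\omega^{1-\gamma}$ if $\gamma\ge1/2$, and
$\eps^{1/2}\le1\le\omega^{b\gamma}/\eps$ otherwise. For $m=2$ their rate
is at least $\omega^\gamma/(\eps|\log\omega|^{1/2})\ge\ell^{-1}$, and
$\ell^{-1}\ge\eps^{1/2}$. So (D) implies that theorem in all dimensions.
\end{remark}

\section{Solidifying Dirichlet obstacles}\label{sec:S}

\subsection{A criterion for general obstacles}

\begin{assumption}[Uniform tubular neighbourhood]\label{ass:tube}
The set $S$ is a closed domain with smooth boundary $Y$ and outer unit
normal $\nu$. For some $r_0>0$, the map $(y,t)\mapsto\exp_y(t\nu(y))$ is a
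diffeomorphism of $Y\times[0,r_0)$ onto its image, and the mean curvature
of $Y$ is bounded. The neighbourhood is \emph{two-sided} if the same holds
for $-\nu$.
\end{assumption}

This is \cite[Ass.~6.7]{AP}. There, a bound on all principal curvatures is
regarded as included in the assumption, see \cite[Rem.~6.8]{AP}. We state
the bound that we use explicitly, because a one-sided neighbourhood alone
does not imply it. In the two-sided case it is automatic, as we show next.

A shortest path to $S$ meets $Y$ orthogonally. Hence $t=d(\cdot,S)$ in
these coordinates, and $A_s$ corresponds to $Y\times(0,s)$ for $s\le r_0$.
Write the volume element as $\theta(y,t)\dd y\dd t$. The mean curvature
$H:=\partial_t\log\theta$ of the level sets satisfies the Riccati
inequality
\[
  \partial_tH\le\kappa-H^2/(m-1).
\]
Thus $H\le H|_{t=0}+\kappa r_0$. If $H<-\sqrt{2(m-1)\kappa}$ at some
$t_0\le r_0/2$, then $1/H$ stays negative on $[t_0,r_0)$ and has
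derivative at least $1/(2(m-1))$ there. This forces
$H(y,t_0)\ge-4(m-1)/r_0$. So $H$ is bounded for $t\le r_0/2$. The lower
bound depends only on $m$, $\kappa$ and $r_0$; applied to both $\nu$ and
$-\nu$, it bounds the mean curvature of $Y$.

Fix $a>0$ with $a\le\min\{1,r_0\}/2$ and $|H|\le1/(2a)$ for $t\le a$, on
both sides in the two-sided case. Let $0<s\le a$ and
$\zeta_s(t):=(1-t/s)_+$. Integrating $\partial_t(\zeta_s|w|^2\theta)$
gives
\begin{equation}\label{eq:collar}
  \norm w_Y^2=\int_{A_s}\Bigl(\frac1s-\zeta_sH\Bigr)|w|^2
   -\int_{A_s}\zeta_s\,\partial_t|w|^2
\end{equation}
for $w\in\Cci(X)$. In particular,
\begin{equation}\label{eq:Ytrace}
  \norm w_Y^2\le\frac2s\norm w^2_{A_s}+2\norm w_{A_s}\norm{dw}.
\end{equation}
By density, both formulas extend to $w\in\Sob^1(X)$. For $1$-harmonic
functions, the same identity bounds the boundary values from below.

\begin{lemma}\label{lem:harm}
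If $h$ is $1$-harmonic in $X_0=X\setminus S$, then
$a\norm h^2_{X_0}\le\norm h_Y^2$.
\end{lemma}

\begin{proof}
The function $\psi(x):=\int_0^{d(x,S)}\zeta_a(t)\dd t$ vanishes on $S$ and
equals $a/2$ on $X_0\setminus A_a$. By~\eqref{eq:mult},
\[
  0=2\Re\ip h{\psi h}_1
   =2\int_{X_0}\psi\bigl(|h|^2+|dh|^2\bigr)
    +\int_{A_a}\zeta_a\,\partial_t|h|^2 .
\]
Add this to~\eqref{eq:collar} with $s=a$ and $w=h$. The last integrals
cancel, and we get
\[
  \norm h_Y^2\ge\frac1{2a}\norm h^2_{A_a}+a\norm h^2_{X_0\setminus A_a}
  \ge a\norm h_{X_0}^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:S}
Let $S$ satisfy Assumption~\ref{ass:tube}, let $B\subset S$ be closed, and
let $s\in(0,1]$. Suppose that
\begin{equation}\label{eq:solid}
  \norm u_{S\cup A_s}\le\lambda\norm u_1
  \qquad\text{for all }u\in\Sobn(X\setminus B).
\end{equation}
Then the Dirichlet forms of $X_0$ and $X\setminus B$ are
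$\delta$-quasi-unitarily equivalent of order $1$, with
$\delta^2=C(\lambda+\lambda^2/s)$. In the two-sided case it suffices to
assume~\eqref{eq:solid} with $S$ in place of $S\cup A_s$, and then
$\delta^2=C\lambda$.
\end{proposition}

\begin{proof}
We may assume $\lambda\le1$. We may also assume $s\le a$, since
$\min\{s,a\}\ge as$. Let $h\in\Sobn(X\setminus B)$ be $1$-harmonic in
$X_0$. By Lemma~\ref{lem:harm}, \eqref{eq:Ytrace} and~\eqref{eq:solid},
\[
  \norm h^2\le\norm h_S^2+\frac1a\norm h_Y^2
  \le\Bigl(\lambda^2+\frac{2\lambda^2}{as}+\frac{2\lambda}a\Bigr)
     \norm h_1^2 .
\]
In the two-sided case, use~\eqref{eq:Ytrace} instead on the inner
neighbourhood of width $s=a$, which lies in $S$. Now apply
Corollary~\ref{cor:tool}.
\end{proof}

\subsection{Application: dense Dirichlet balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(S)}]
Let $u\in\Cci(X_\eps)$ and $p\in I$. Then $M_u(r)=0$ for $r\le\eps$, so
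\eqref{eq:radial} gives $M_u(r)^2\le CG(\eps)\norm{du}^2_{B_\eta(p)}$ for
all $r\le\eta$. Hence
\begin{equation}\label{eq:RT}
  \norm u^2_{B_\eta(p)}\le C\ell^2\norm{du}^2_{B_\eta(p)} .
\end{equation}
Summing over $p$, we get
$\norm u^2_{\overline{B_\eta}}\le CN\ell^2\norm u_1^2$. By density,
Proposition~\ref{prp:S} applies with $B=\overline{B_\eps}$ and
$\lambda=C\ell$.
\end{proof}

\begin{remark}\label{rem:S}
Let $\beta:=\eta^m/\eps^{m-2}$ if $m\ge3$, and $\beta:=\eta^2|\log\eps|$
if $m=2$. In \cite[Thm.~6.14]{AP} it is assumed that $\beta\to0$, that
$s=\beta^\gamma$ with $\gamma\in(0,1)$, and that $s/\eta$ is bounded. For
small $\eps$, both $\ell$ and $\eta$ are at most $\beta^{1/2}$, so
$\ell s=\mathrm O(\beta)$. Thus (S) gives $\delta^2=\mathrm O(\beta/s)$,
that is, $\delta=\mathrm O(\beta^{(1-\gamma)/2})$. This is the rate stated
there.
\end{remark}

\appendix

\section{Normal coordinates on small balls}\label{app:exp}

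\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Take a unit speed geodesic passing through $p$ at time $0$. In a parallel
orthonormal frame of its normal bundle, the Jacobi equation reads
$Z''+QZ=0$, where $Q$ is symmetric and $\tr Q\ge-\kappa$. Since
$6r_1\le\iota$, there is a matrix solution with $Z(-3r_1)=0$ and $Z(0)=1$
which is invertible for $|t|<3r_1$. The matrix $U:=Z'Z^{-1}$ is symmetric
and satisfies $U'+U^2+Q=0$.

Let $\varphi$ be $1$ on $[-r_1,r_1]$, $0$ outside $[-2r_1,2r_1]$, and
linear in between. Take the trace, multiply by $\varphi^2$ and integrate.
With the Hilbert--Schmidt norm, and since $\kappa r_1^2\le1$, we find
\[
  \int\varphi^2|U|^2\le\int\bigl(2\varphi\varphi'\tr U+\kappa\varphi^2\bigr)
  \le\frac12\int\varphi^2|U|^2+\frac{4m}{r_1}.
\]
Hence $\int_0^{r_1}|U|\le\sqrt{8m}$. By Gronwall's inequality, $Z$ and
$Z^{-1}$ are bounded on $[0,r_1]$ in terms of $m$. The solution with
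$W(0)=0$ and $W'(0)=1$ is
\[
  W(t)=Z(t)\int_0^t(Z^*Z)^{-1},
\]
as one checks from $W'=UW+(Z^*)^{-1}$ and
$((Z^*)^{-1})'=-U(Z^*)^{-1}$. The integrand is symmetric and bounded above
and below by positive constants. So $W(t)/t$ and its inverse are bounded
on $(0,r_1]$ in terms of $m$. At distance $t$, the differential of
$\exp_p$ is $W(t)/t$ on normal vectors and is isometric in the radial
direction. This proves the lemma.
\end{proof}

\section{The abstract criteria of Ann\'e and Post}\label{app:abstract}

In~\cite{AP} the results on balls are derived from three criteria for a
general closed obstacle $B$. We did not need them, but the energy adjoint
recovers them, with order $1$ in place of order $2$ and at the cost of a
factor at most $2$. Bounded geometry is not used here. Instead one assumes
$\norm f_{\Sob^2}\le C_{\mathrm{ell}}\norm f_2$ on the domain of the limit
Laplacian, with $C_{\mathrm{ell}}\ge1$. Note that a bound
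$\norm f_A\le\delta'\norm f_1$ on $\Sob^1(X)$, applied to $|df|$, then
gives $\norm{df}_A\le C_{\mathrm{ell}}\delta'\norm f_2$. Our $\chi$ is
$1-\chi_\eps$ in the notation of~\cite{AP}.

\subsection*{Fading Neumann obstacles}
In \cite[Thm.~4.2]{AP} one has $\norm f_B\le\delta'\norm f_1$, and there
is an extension operator $E\colon\Sob^1(X\setminus B)\to\Sob^1(X)$ of norm
at most $C_{\mathrm{ext}}$, where $C_{\mathrm{ext}}\ge1$. For the
restriction $J$,
\[
  \Gamma(f,u)=\int_B\bigl(\Delta f\,\overline{Eu}-\ip{df}{dEu}\bigr).
\]
So Proposition~\ref{prp:tool} applies with
$\delta=(1+C_{\mathrm{ell}})C_{\mathrm{ext}}\delta'$.

\subsection*{Fading Dirichlet obstacles}
In \cite[Thm.~5.2]{AP} there is a Lipschitz function
$\chi\colon X\to[0,1]$, equal to $1$ on $B$, with
$\norm f_{\supp\chi}\le\delta'\norm f_1$ and
$\norm{f\,d\chi}\le\delta^+\norm f_k$ for some $k\ge2$. Hence
\[
  \norm{\chi f}\le\delta'\norm f_1,\qquad
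  \norm{d(\chi f)}\le(C_{\mathrm{ell}}\delta'+\delta^+)\norm f_k .
\]
For $k=2$, Proposition~\ref{prp:D} applies with
$\delta=2(C_{\mathrm{ell}}\delta'+\delta^+)$. For $k>2$ we have nothing to
add to the argument of~\cite{AP}: the two inequalities give
\eqref{eq:b}--\eqref{eq:d} of order $k$ directly, with $J$ the
restriction, $J^1f=(1-\chi)f$, and $J'$, $J^{\prime1}$ the extension by
zero.

\subsection*{Solidifying Dirichlet obstacles}
In \cite[Thm.~6.3]{AP} one has $B\subset S$ and a Lipschitz function
$\chi\colon X\to[0,1]$, equal to $1$ on $S$ and to $0$ on
$X_0\setminus A$, for a layer $A\subset X_0$. For
$u\in\Sobn(X\setminus B)$ and $f\in\Sob^2(X_0)$ it is assumed that
\[
  \norm u_S\le\bar\delta\norm u_1,\qquad
  \norm u_A\le\delta'\norm u_1,\qquad
  \norm{df}_A\le\delta''\norm f_{\Sob^2(X_0)} .
\]
Let $J$ be the extension by zero. Then $\Gamma(f,\cdot)$ vanishes on
$\Sobn(X_0)$, so by~\eqref{eq:mult}
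\[
  \Gamma(f,u)=\int_A\bigl(\ip{df}{d(\chi u)}-\Delta f\,\chi\bar u\bigr).
\]
With $\delta^+:=\delta'\delta''\norm{d\chi}_\infty$,
Proposition~\ref{prp:tool} applies with
$\delta=\max\{\bar\delta,\delta'+C_{\mathrm{ell}}(\delta''+\delta^+)\}$.
(The term $\delta'$ is not displayed in the statement of
\cite[Thm.~6.3]{AP}, but it occurs in the proof given there.)

\begin{thebibliography}{AP25}

\bibitem[AP]{AP}
C.~Ann\'e and O.~Post, \emph{Wildly perturbed manifolds: norm resolvent
and spectral convergence}, arXiv:1802.01124 (2018); J. Spectr. Theory
\textbf{11} (2021), 229--279.

\bibitem[AP25]{AP25}
C.~Ann\'e and O.~Post, \emph{Manifolds with many small wormholes: norm
resolvent and spectral convergence}, arXiv:2501.14368 (2025).

\bibitem[Bo]{Bo}
D.~I. Borisov, \emph{Operator estimates for non-periodically perforated
domains: disappearance of cavities}, arXiv:2210.12749 (2022).

\bibitem[BK]{BK}
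D.~I. Borisov and J.~K\v r\'\i\v z, \emph{Operator estimates for
non-periodically perforated domains with Dirichlet and nonlinear Robin
conditions: vanishing limit}, arXiv:2204.04829 (2022).

\bibitem[Br]{Br}
R.~Brocks, \emph{Convexity and Ricci curvature}, C. R. Acad. Sci. Paris
S\'er.~I Math. \textbf{319} (1994), 73--75.

\bibitem[DW]{DW}
X.~Dai and G.~Wei, \emph{A comparison-estimate of Toponogov type for Ricci
curvature}, Math. Ann. \textbf{303} (1995), 297--306.

\bibitem[KP]{KP}
A.~Khrabustovskyi and O.~Post, \emph{Operator estimates for the crushed
ice problem}, arXiv:1710.03080 (2017).

\bibitem[Pa]{Pa}
L.~E. Payne, \emph{Some isoperimetric inequalities for harmonic
functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem[Po]{P}
O.~Post, \emph{Spectral analysis on graph-like spaces}, Lecture Notes in
Math. \textbf{2039}, Springer, 2012.

\bibitem[PZ]{PZ}
O.~Post and S.~Zimmer, \emph{Generalised norm resolvent convergence:
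comparison of different concepts}, J. Spectr. Theory \textbf{12} (2022),
1459--1506.

\bibitem[RT]{RT}
J.~Rauch and M.~Taylor, \emph{Potential and scattering theory on wildly
perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem[SS]{SS}
G.~Savar\'e and G.~Schimperna, \emph{Domain perturbations and estimates
for the solutions of second order elliptic equations}, J. Math. Pures
Appl. \textbf{81} (2002), 1071--1112.

\bibitem[St]{St}
R.~S. Strichartz, \emph{Analysis of the Laplacian on the complete
Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
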